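# The Landau limit of weak potential scattering: a necessary and sufficient condition, and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boltzmann operator of a radial potential $\varepsilon\Phi$ in three dimensions as $\varepsilon\to0$. For repulsive potentials, of any range and with no regularity, we give a necessary and sufficient condition for convergence to the Landau operator, and we identify the time scale. For potentials of either sign with a singularity of order $s\le1$, we find the optimal rate. For Coulomb singularities, including the Debye potential, we obtain the next term of the expansion. Solutions of the linearized equations on the torus converge strongly, uniformly for all times.

## 1. Setting and previous results

Let $\Phi(x)=\phi(|x|)$, with $\phi\not\equiv0$ and $\phi(\infty)=0$. For two unit masses with velocities $v,v_*$, put
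$$w=|v-v_*|,\qquad \omega=\frac{v-v_*}{w},\qquad V=\frac{v+v_*}2,\qquad \kappa=\frac{4\varepsilon}{w^2}.$$
The deflection by $\varepsilon\Phi$ at impact parameter $\rho$ is
$$\theta_\kappa(\rho)=\pi-2\int_{r_{\min}}^\infty\frac{\rho\,dr}{r^2\sqrt{1-\kappa\phi(r)-\rho^2/r^2}},\tag{1}$$
where $r_{\min}$ is the supremum of the radii at which the radicand is nonpositive.

Let $S_\theta\Psi(\omega)$ be the mean of $\Psi(\cos\theta\,\omega+\sin\theta\,e)$ over unit vectors $e\perp\omega$. For a symmetric function $H(v,v_*)$, set $\Psi(\sigma)=H(V+w\sigma/2,V-w\sigma/2)$ and
$$\mathcal A_\varepsilon H=2\pi w\int_0^\infty(S_{\theta_\kappa(\rho)}\Psi-\Psi)(\omega)\,\rho\,d\rho,$$
$$\mathcal AH=\frac{8\pi}{w^3}\Delta_{S^2}\Psi(\omega)=2\pi(\nabla-\nabla_*)\cdot\frac{P_\omega^\perp}{w}(\nabla-\nabla_*)H.$$
With $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, the linearized Boltzmann and Landau operators are
$$\mathcal L_\varepsilon\psi=\int M_*\,\mathcal A_\varepsilon(\psi+\psi_*)\,dv_*,\qquad \mathcal K\psi=\int M_*\,\mathcal A(\psi+\psi_*)\,dv_*.$$
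The nonlinear operators are $Q_\varepsilon(f,f)=\int\mathcal A_\varepsilon(ff_*)\,dv_*$ and $Q_L(f,f)=\int\mathcal A(ff_*)\,dv_*$.

We write $\|\cdot\|_{\rm op}$ for the norm from $C_b^3(\mathbb R^3)$ to $L^\infty(\mathbb R^3)$, and $\|\cdot\|$ for the norm of $L^2(\rho\,d\rho)$. The Born coefficient is
$$c_\Phi=\frac1{16\pi^2}\iint\frac{|\Phi(x)-\Phi(y)|^2}{|x-y|^4}\,dx\,dy\in(0,\infty].$$
We write $\Phi\in\dot H^{1/2}$ when it is finite.

**Previous results.** The best result I know for this problem is due to Le Bihan and Winter [LW]. They take $\phi=f(r)r^{-s}\mathbf 1_{r\le1}$, with $f$ smooth and decreasing, $f(0)>0$ and $f(1)=0$. For $0\le s\le1$ they prove
$$\|d_\varepsilon^{-1}\mathcal L_\varepsilon-\mathcal K\|_{\rm op}\le \frac{C}{|\log\varepsilon|},\qquad d_\varepsilon=\begin{cases}c_\Phi\varepsilon^2,&s<1,\\ f(0)^2\varepsilon^2|\log\varepsilon|,&s=1.\end{cases}$$
(Their printed statement has an extra $2\pi$, and $f(0)$ in place of $f(0)^2$. Our constants agree with [L].) They deduce weak-$*$ convergence of solutions. For $s>1$ they obtain a non-cutoff Boltzmann operator. They leave potentials of infinite range open. Le Bihan [L] uses their theorem to derive the linearized Landau equation from Newton's laws.

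Other work prescribes the cross-section instead of the potential [D, DL, DHYZ]. In particular, He and Zhou [HZ] obtain a global logarithmic error bound for nonlinear solutions near equilibrium, for the Rutherford kernel with an angular cutoff. Alexandre and Villani [AV] treat abstract families of kernels, and state that they did not verify their hypotheses for the true Debye cross-section.

## 2. New results

### A complete criterion for repulsive potentials

**Class (R).** The function $\phi:(0,\infty)\to[0,\infty)$ is nonincreasing, and the momentum transfer $\int(1-\cos\theta_\kappa)\rho\,d\rho$ is finite for some $\kappa>0$.

The second condition is automatic for finite range. Jumps are allowed, and there is no restriction at the origin. Define
$$r_h=\sup\{r:\phi(r)>h\},\qquad t_\kappa(h)=r_h\sqrt{1-\kappa h},\qquad k(t,\rho)=\frac{\rho\,\mathbf 1_{t>\rho}}{\sqrt{t^2-\rho^2}},$$
with $\sup\emptyset=0$. The *generalized Coulomb logarithm* is
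$$\Lambda(\kappa)=\|\beta_\kappa\|^2,\qquad \beta_\kappa(\rho)=\int_0^{1/\kappa}k(t_\kappa(h),\rho)\,dh.$$

**Theorem 1.** For $\phi$ in (R), $\Lambda(\varepsilon)$ is finite and increases to $c_\Phi$ as $\varepsilon\downarrow0$. The following are equivalent.

1. There are $d_\varepsilon>0$ such that $d_\varepsilon^{-1}\mathcal L_\varepsilon\psi(v)\to\mathcal K\psi(v)$ for all $\psi\in C_c^\infty$ and all $v$.
2. $\Lambda$ is slowly varying: $\Lambda(\varepsilon/2)/\Lambda(\varepsilon)\to1$.
3. $h^2r_h^2=o(\Lambda(1/h))$ as $h\to\infty$.
4. $\|(\varepsilon^2\Lambda(\varepsilon))^{-1}\mathcal L_\varepsilon-\mathcal K\|_{\rm op}\to0$.

When they hold, necessarily $d_\varepsilon\sim\varepsilon^2\Lambda(\varepsilon)$.

**Corollary 2.** Let $\phi$ be in (R).

(a) The Landau limit holds with $d_\varepsilon$ proportional to $\varepsilon^2$ if and only if $\Phi\in\dot H^{1/2}$.

(b) Put $I(h)=\int_0^\infty\min(\phi,h)^2r\,dr$. The Landau limit holds if $h^2r_h^2=o(I(h))$. In particular, it holds whenever $\phi$ is bounded.

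(c) Suppose $\phi$ is locally Lipschitz, $r|\phi'|\le C\phi$ near $0$, and $\int_1^\infty|\phi'|^2r^3dr<\infty$. Then $\Lambda(\varepsilon)\asymp I(1/\varepsilon)$, and the condition in (b) is also necessary.

The condition in (b) is the classical criterion for the domain of attraction of the normal law [Fe, XVII.5], applied to $\phi$ on the plane of impact parameters.

For example, let $\phi$ in (R) be smooth, of finite range, and equal to $r^{-1}|\log r|^q$ near $0$. The Landau limit holds for every real $q$. We have $\Lambda\asymp|\log\varepsilon|^{2q+1}$ for $q>-\frac12$, and $\Lambda\asymp\log|\log\varepsilon|$ for $q=-\frac12$. For the barrier $\mathbf 1_{r<1}$, formula (12) below gives $\Lambda\sim\frac12|\log\varepsilon|$. Compare [BNP] for the Lorentz gas.

### Optimal rates, without monotonicity or finite range

**Class (P$_s$), $0\le s\le1$.** The function $\phi$ is locally Lipschitz, and $F=-r\phi'$ satisfies, for some $\mu\in(1,2]$,
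$$|\phi(r)|+|F(r)|+\operatorname{Var}_{[r,2r]}F\le CJ(r),\qquad J(r)=\min(r^{-s},r^{-\mu}).$$
For $s=1$ we also require $\phi=a/r+\phi_1$, with $a\ne0$ and with $\phi_1$ and $r\phi_1'$ bounded.

These classes contain the potentials of [LW] with $s\le1$, and the Debye potentials $\pm e^{-r}/r$. The integral (1) converges for almost every $\rho$, because almost every number is a regular value of the locally Lipschitz function $r^2(1-\kappa\phi)$.

For $0<\varepsilon\le1$ put
$$\tau_s(\varepsilon)=\begin{cases}\varepsilon,&s<2/3,\\ \varepsilon(1+|\log\varepsilon|),&s=2/3,\\ \varepsilon^{2/s-2},&2/3<s\le1,\end{cases}\qquad c_\varepsilon=\begin{cases}c_\Phi,&s<1,\\ a^2|\log\varepsilon|,&s=1.\end{cases}$$

**Theorem 3.** Let $\phi$ be in (P$_s$). For small $\varepsilon$,
$$\|(\varepsilon^2c_\varepsilon)^{-1}\mathcal L_\varepsilon-\mathcal K\|_{\rm op}\le C\,\tau_s(\varepsilon)/c_\varepsilon.$$
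If $2/3\le s<1$, assume in addition that $r^sF(r)$ has a nonzero limit at $0$. Then no normalization does better:
$$\inf_{d>0}\|d^{-1}\mathcal L_\varepsilon-\mathcal K\|_{\rm op}\ge c\,\tau_s(\varepsilon)/c_\varepsilon.$$

Thus the logarithmic rate of [LW] improves to a power for every $s<1$, and it is optimal for $s=1$. In the latter case we identify the error. Define
$$\beta(\rho)=-\int_\rho^\infty k(r,\rho)\phi'(r)\,dr,\qquad E_\theta=S_\theta-1-\tfrac14\sin^2\theta\,\Delta_{S^2}.$$

**Theorem 4.** Let $\phi$ be in (P$_1$). For small $\varepsilon$,
$$\big\|(a\varepsilon)^{-2}\mathcal L_\varepsilon-(|\log\varepsilon|+\lambda_\phi)\mathcal K-\mathcal K_1\big\|_{\rm op}\le C\sqrt\varepsilon,$$
where
$$\lambda_\phi=\lim_{\delta\to0}\Big(a^{-2}\int_\delta^\infty\beta^2\rho\,d\rho+\log\delta\Big)-\frac12-\log(2|a|).$$
The operator $\mathcal K_1$ does not depend on $\phi$. With $H=\psi+\psi_*$, it is
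$$\mathcal K_1\psi=\int M_*\Big[2\log w\;\mathcal AH+\frac{4\pi}{w^3}\int_0^\pi E_\theta\Psi(\omega)\frac{\cos(\theta/2)}{\sin^3(\theta/2)}\,d\theta\Big]dv_*.$$
For $\phi=\pm e^{-r}/r$ we have $\lambda_\phi=-1-\gamma_E$, where $\gamma_E$ is Euler's constant.

Order-one corrections of this kind to Debye transport coefficients were computed formally by Liboff [Li]. Theorem 4 is a rigorous expansion of the whole operator.

### The nonlinear operator, and solutions

Put $\|f\|_*=\sup_v\langle v\rangle^4\sum_{j\le3}|\nabla^jf|$, $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $L^2_M=L^2(\mathbb T^3\times\mathbb R^3,M\,dx\,dv)$. Let $\mathcal D$ consist of the $\psi$ with $\langle v\rangle^mM^{1/2}\psi\in H^8_{x,v}$ for all $m$.

The operators $-v\cdot\nabla_x+d_\varepsilon^{-1}\mathcal L_\varepsilon$ and $-v\cdot\nabla_x+\mathcal K$ are dissipative on $\mathcal D$ (Section 6). A densely defined dissipative operator on a Hilbert space has an extension that generates a contraction semigroup [P]. Let $U_\varepsilon$ and $U$ be any such semigroups.

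**Theorem 5.** Assume either the conditions of Theorem 1, with $d_\varepsilon=\varepsilon^2\Lambda(\varepsilon)$, or (P$_s$), with $d_\varepsilon=\varepsilon^2c_\varepsilon$. There are $\eta_\varepsilon\to0$, equal to $\tau_s(\varepsilon)/c_\varepsilon$ in the second case, such that
$$\|d_\varepsilon^{-1}Q_\varepsilon(f,f)-Q_L(f,f)\|_\infty\le C\eta_\varepsilon\|f\|_*^2.$$
Moreover, for every $\psi^\circ\in L_M^2$,
$$\sup_{t\ge0}\|U_\varepsilon(t)\psi^\circ-U(t)\psi^\circ\|_{L^2_M}\to0.$$
This supremum is $O(\eta_\varepsilon)$ if $\psi^\circ\in C_c^\infty$ is orthogonal to $1,v,|v|^2$.

Convergence of solutions of the nonlinear equation is not addressed here.

## 3. Reduction to moments of the deflection

We work on the collision sphere in the doubled variables, a viewpoint also used in [GS]. Put
$$m_j(\kappa)=\int_0^\infty|\sin\theta_\kappa(\rho)|^j\rho\,d\rho,$$
$$X_{\varepsilon,\nu}(w)=\frac{|\kappa^{-2}m_2(\kappa)-\nu|}{1+w}+\kappa^{-2}\min\Big(m_3(\kappa),\frac{m_2(\kappa)}w\Big).$$
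For symmetric $H\in C^3(\mathbb R^6)$ and $W\in\{1,M^{1/2},M\}$, let
$$N(v,v_*)=\sup_{|u-v_*|\le1}(W+|\nabla W|)(u)\cdot\sup\big\{|\nabla^jH(\xi)|:\ j\le3,\ \big||\xi|-|(v,v_*)|\big|\le2\big\}.$$
Since $\varepsilon^{-2}=16\kappa^{-2}w^{-4}$, the definitions give
$$\varepsilon^{-2}\mathcal A_\varepsilon H=\frac{m_2(\kappa)}{\kappa^2}\mathcal AH+\frac{32\pi}{\kappa^2w^3}\int_0^\infty E_{\theta_\kappa(\rho)}\Psi(\omega)\,\rho\,d\rho.\tag{2}$$

**Lemma 6.** We have $W_*|\mathcal AH|\le CN/w$, and
$$W_*|E_\theta\Psi|\le CN\min(w^3|\sin\theta|^3,\,w^2\sin^2\theta),\qquad W_*|\partial_\theta E_\theta\Psi|\le CNw^3|\sin\theta|.\tag{3}$$
If $N(1+\kappa^{-2}m_2)/w$ is integrable in $v_*$, then for every measurable $\Omega\supset B(v,1)$ and every $\nu\in\mathbb R$,
$$\Big|\int_\Omega W_*(\varepsilon^{-2}\mathcal A_\varepsilon-\nu\mathcal A)H\,dv_*\Big|\le C\int_\Omega N\,X_{\varepsilon,\nu}(w)\,dv_*.\tag{4}$$

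*Proof.* The function $\Psi$ is even. Hence $\theta\mapsto S_\theta\Psi(\omega)$ is even and $\pi$-periodic. Its second derivative at $0$ is $\frac12\Delta_{S^2}\Psi(\omega)$. Taylor's formula gives
$$|E_\theta\Psi|\le C|\sin\theta|^3\|\Psi\|_{C^3},\quad |E_\theta\Psi|\le C\sin^2\theta\,\|\Psi\|_{C^2},\quad |\partial_\theta E_\theta\Psi|\le C|\sin\theta|\,\|\Psi\|_{C^2}.$$
For $w\ge1$ we have $W_*\|\Psi\|_{C^j}\le CNw^j$, and the pointwise bounds follow.

For $w\le1$, expand the even function $z\mapsto H(V+z/2,V-z/2)$ at $0$, and call its Hessian $B_V$. This gives
$$\Psi(\sigma)=H(V,V)+\tfrac12w^2B_V\sigma\cdot\sigma+\widetilde\Psi(\sigma),\qquad W_*\|\widetilde\Psi\|_{C^3}\le CNw^3.$$
On spherical harmonics of degree two, $S_\theta=1-\frac32\sin^2\theta$ and $\Delta_{S^2}=-6$. So $E_\theta\Psi=E_\theta\widetilde\Psi$, which proves (3). Also,
$$W_*\Delta_{S^2}\Psi(\omega)=w^2W(v)\,(\operatorname{tr}B_v-3B_v\omega\cdot\omega)+O(Nw^3).$$
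This proves the bound on $\mathcal AH$.

The leading term in the last display has mean zero in $\omega$. It therefore drops out when integrated over $B(v,1)$ against a function of $w$. Now (2) gives (4). ∎

In each application below, the integrability hypothesis follows from the stated bounds on $m_2$.

Put $\mathcal E(\varepsilon,\nu)=\sup_v\int\langle v_*\rangle^{-4}X_{\varepsilon,\nu}(w)\,dv_*$. We use three choices of $(W,H)$.

- For $(M,\psi+\psi_*)$, we have $N\le C\|\psi\|_{C_b^3}e^{-|v_*|^2/3}$.
- For $(1,ff_*)$, we have $N\le C\|f\|_*^2\langle v_*\rangle^{-4}$.
- For $(M^{1/2},(MM_*)^{1/2}(\psi+\psi_*))$, we have $N\le C\|M^{1/2}\psi\|_*\langle v\rangle^{-4}\langle v_*\rangle^{-4}$.

Since $MM_*$ is constant on collision spheres, (4) yields
$$\|\varepsilon^{-2}\mathcal L_\varepsilon-\nu\mathcal K\|_{\rm op}\le C\mathcal E(\varepsilon,\nu),\tag{5}$$
$$\|\varepsilon^{-2}Q_\varepsilon(f,f)-\nu Q_L(f,f)\|_\infty\le C\mathcal E(\varepsilon,\nu)\|f\|_*^2,\tag{6}$$
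$$M^{1/2}|(\varepsilon^{-2}\mathcal L_\varepsilon-\nu\mathcal K)\psi|\le C\mathcal E(\varepsilon,\nu)\|M^{1/2}\psi\|_*\langle v\rangle^{-4}.\tag{7}$$

**Test functions for lower bounds.** Fix $0\le\chi\in C_c^\infty(\mathbb R^3)$, with $\chi=0$ on $|x|\le\frac12$ and $\chi=1$ on $2^{-1/2}\le|x|\le2$. For $n\ge4$ and $3<j\le4$, set
$$v_n=ne_1,\qquad \psi_{n,j}(u)=\chi(u/n)\,|u-v_n|^j,\qquad\Omega_n=\{|v_*|\ge n/2\}.$$
Then $\|\psi_{n,j}\|_{C_b^3}\le Cn^4$ uniformly in $j$. Take $v=v_n$, $W=M$ and $H=\psi_{n,j}+(\psi_{n,j})_*$.

Let $v_*\notin\Omega_n$, so that $n/2<w<3n/2$. The function $\psi_{n,j}$ vanishes with its first two derivatives at $v_n$ and at $v_*$. By energy conservation, one outgoing velocity has modulus in $[n/\sqrt2,2n]$. Both outgoing velocities lie at distance at least $\frac w2|\sin\theta|$ from $v_n$. Therefore
$$\mathcal AH=0,\qquad\mathcal A_\varepsilon H\ge m_j(\kappa),\qquad\kappa\in[\varepsilon/n^2,\,16\varepsilon/n^2]\qquad(v_*\notin\Omega_n).\tag{8}$$
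The complement of $\Omega_n$ has Maxwellian mass at least $\frac12$. The set $\Omega_n$ contains $B(v_n,1)$, and for every $q\ge0$,
$$\int_{\Omega_n}N\,(w^{-2}+w^q)\,dv_*\le C_q\,e^{-n^2/16}.\tag{9}$$

## 4. Repulsive potentials

### 4.1 An exact formula

We use Firsov's substitution $t=r\sqrt{1-\kappa\phi(r)}$ [Fi], which also underlies [DR, LW]. Define
$$Tu(\rho)=2\int_\rho^\infty k(t,\rho)\,u(t)\,\frac{dt}t=2\int_0^{\pi/2}u(\rho/\sin\alpha)\,d\alpha.$$
Then $T1=\pi$, and $T$ is bounded on $L^2(\rho\,d\rho)$ by Minkowski's inequality. Whenever $r$ is a nondecreasing, locally Lipschitz function of $t\ge\rho$ along the orbit, (1) becomes
$$\theta_\kappa(\rho)=Tp(\rho),\qquad p=1-\frac{d\log r}{d\log t}.\tag{10}$$

For $\phi$ in (R), complete the graph of $\phi$ by vertical segments at its jumps, and keep the points $(r,h)$ with $h<1/\kappa$. The variable $t=r\sqrt{1-\kappa h}\in(0,\infty)$ parametrizes this curve.

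Both $\log r$ and $\frac12\log(1-\kappa h)$ are nondecreasing functions of $\log t$, and their sum is $\log t$. So both are 1-Lipschitz. Thus (10) holds with $0\le p\le1$ and $2p\,dt/t=-\kappa\,dh/(1-\kappa h)$. For all but countably many levels $h$, the curve has $r=r_h$. Consequently
$$\theta_\kappa(\rho)=\int_0^{1/\kappa}k(t_\kappa(h),\rho)\,\frac{\kappa\,dh}{1-\kappa h},\qquad \kappa\beta_\kappa\le\theta_\kappa\le\pi.\tag{11}$$

By Tonelli's theorem, $\Lambda(\kappa)=\iint_{(0,1/\kappa)^2}G_\kappa\,dh\,dh'$ with $G_\kappa$ symmetric. For $h'<h$,
$$G_\kappa(h,h')=t_\kappa(h)^2\,g\Big(\log\frac{t_\kappa(h')}{t_\kappa(h)}\Big),\qquad g(x)=\int_0^1\frac{u^3\,du}{\sqrt{(1-u^2)(e^{2x}-u^2)}}.\tag{12}$$
Here $G_\kappa=0$ if $r_h=0$. The argument of $g$ equals $\log(r_{h'}/r_h)+y_\kappa$, where
$$y_\kappa=\frac12\int_{h'}^h\frac{\kappa\,du}{1-\kappa u}.$$
The function $g$ is continuous and decreasing on $(0,\infty)$, and
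$$g(x)\ge\tfrac23e^{-x},\qquad g(x)\sim\tfrac23e^{-x}\quad(x\to\infty),\qquad g(x)\sim\tfrac12\log\tfrac1x\quad(x\to0).$$
It follows that $G_\kappa$ is nonincreasing in $\kappa$. Hence $\Lambda(\kappa)\uparrow\|\beta\|^2$ as $\kappa\downarrow0$, where $\beta=\int_0^\infty k(r_h,\cdot)\,dh$. For locally Lipschitz $\phi$, this is the function $\beta=\frac12TF$ of Section 2.

**Lemma 7.** In (R), and in (P$_s$) with $s<1$, we have $\|\beta\|^2=c_\Phi$.

*Proof.* First let $\Phi$ have compact support, and in case (R) let it also be bounded. The function $P(y)=\int\Phi(y,z)\,dz$ lies in $W^{1,1}(\mathbb R^2)$ and has radial derivative $-2\beta$. Its Fourier transform is the restriction of $\widehat\Phi$ to a plane. By Plancherel's theorem,
$$\|\beta\|^2=\frac1{8\pi}\int|\nabla P|^2=\frac1{16\pi^2}\int_0^\infty\xi^3|\widehat\Phi(\xi)|^2d\xi=c_\Phi.$$
The last equality uses $\int_{\mathbb R^3}|e^{i\xi\cdot z}-1|^2|z|^{-4}dz=2\pi^2|\xi|$.

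In (R), apply this to $\min(\phi,n)-\min(\phi,1/n)$ and use monotone convergence on both sides. In (P$_s$), cut $\phi$ off smoothly at radius $n$. The corresponding functions $F$ converge in $L^2(r\,dr)$. So the functions $\beta$ converge, and the potentials are Cauchy in $\dot H^{1/2}$. Fatou's lemma identifies their limit as $\Phi$. ∎

### 4.2 Estimates

Put $R(\kappa)=r_{1/\kappa}$ and $\ell(\kappa)=\kappa\sqrt{\Lambda(\kappa)}>0$. The function $R$ is nondecreasing, and $\ell(\kappa)/\kappa$ is nonincreasing. Condition 3 of Theorem 1 reads $R=o(\ell)$.

**Lemma 8.** Let $0<\delta\le\frac12$.

(a) We have $\int_0^{1/\kappa}t_\kappa(h)^2h\,dh\le24\Lambda(\kappa)$. Hence $h\,t_\kappa(h)\le7\sqrt{\Lambda(\kappa)}$ and $R(2\kappa)\le20\ell(\kappa)$.

(b) For $\rho\ge R(\kappa/\delta)$, we have $\theta_\kappa\le\kappa\beta_\kappa/(1-\delta)$ and $\theta_\kappa\le2\arccos e^{-\delta}$.

(c) There is a universal $\gamma(\delta)<\infty$, tending to $1$ as $\delta\to0$, such that
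$$\sqrt{\Lambda(\kappa/2)}\le\gamma(\delta)\sqrt{\Lambda(\kappa)}+2\pi R(\kappa/\delta)/\kappa.$$

*Proof.* (a) For $j\in\mathbb Z$, let $D_j=\{h:2^j\le t_\kappa(h)<2^{j+1}\}$ and $a_j=2^j|D_j|$. On $D_j\times D_j$ we have $G_\kappa\ge4^j/3$, so $\sum a_j^2\le3\Lambda$. Since $t_\kappa$ is nonincreasing, $h\le\sum_{i\ge j}|D_i|$ on $D_j$. Therefore
$$\int t_\kappa^2\,h\,dh\le4\sum_j\sum_{i\ge j}2^{j-i}a_ja_i\le8\sum_j a_j^2\le24\Lambda.$$
The integral is at least $h^2t_\kappa(h)^2/2$ for each $h$. Taking $h=1/(2\kappa)$ gives the last claim.

(b) For such $\rho$, only levels $h<\delta/\kappa$ contribute to (11). This gives the first bound, and also $\int_\rho^\infty p\,dt/t\le\delta$. Since $0\le p\le1$ and $k$ decreases in $t$,
$$\theta_\kappa(\rho)\le2\int_\rho^{\rho e^\delta}k(t,\rho)\frac{dt}t=2\arccos e^{-\delta}.$$

(c) For $h'<h<\delta/\kappa$ we have $y_{\kappa/2}\le\delta$ and $y_\kappa\le4y_{\kappa/2}$. By (12), $G_{\kappa/2}\le\gamma(\delta)^2G_\kappa$ there, with
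$$\gamma(\delta)^2=\frac1{1-\delta}\,\sup_{x>0}\frac{g(x)}{g(\min(4x,\,x+3\delta))}.$$
Now $g(x)/g(4x)\to1$ as $x\to0$, and $\log g$ is uniformly continuous on each $[x_0,\infty)$ with $x_0>0$. So $\gamma(\delta)$ is finite and tends to $1$.

The part of $\beta_{\kappa/2}$ coming from $h\ge\delta/\kappa$ vanishes for $\rho\ge R(\kappa/\delta)$. It is at most $2\pi/\kappa$ by (11). The triangle inequality finishes the proof. ∎

Taking $\delta=\frac12$ gives
$$\Lambda(\kappa/2)\le C\Lambda(\kappa),\qquad m_2(\kappa)\le\|\theta_\kappa\|^2\le C\ell(\kappa)^2.\tag{13}$$
By hypothesis, $\ell(\kappa)\le\|\theta_\kappa\|<\infty$ for one $\kappa$. By (13) and monotonicity, $\Lambda$ is finite everywhere.

**Lemma 9.** For $0<\eta\le1$ there is $c(\eta)>0$ such that $R(\kappa)\ge\eta\ell(\kappa)$ implies
$$\Lambda(\kappa/2)\ge(1+c(\eta))\Lambda(\kappa)\qquad\text{and}\qquad m_4(\kappa)\ge c(\eta)\ell(\kappa)^2.$$

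*Proof.* Write $\ell=\ell(\kappa)$ and $\mathcal I=(\frac1{4\kappa},\frac1{2\kappa})$. On $\mathcal I$, the hypothesis and Lemma 8(a) give $\eta\ell/\sqrt2\le t_\kappa\le28\ell$. By (12), on $\mathcal I\times\mathcal I$ we have $G_\kappa\ge c\eta^3\ell^2$ and $G_{\kappa/2}\ge\frac76G_\kappa$. Hence
$$\Lambda(\kappa/2)-\Lambda(\kappa)\ge c\eta^3\ell^2/\kappa^2=c\eta^3\Lambda(\kappa).$$

At $\rho_1=\eta\ell/2$, the levels in $\mathcal I$ alone give $\theta_\kappa(\rho_1)\ge\eta/224$. By (10),
$$\theta_\kappa(e^y)=2\int_0^\infty p(e^{y+x})\,(e^{2x}-1)^{-1/2}\,dx.$$
The kernel is integrable and $0\le p\le1$. So this function of $y$ has a universal modulus of continuity.

Since $\|\theta_\kappa\|<\infty$, there is $\rho_2\ge\rho_1$ with $\theta_\kappa(\rho_2)=\eta/224$. The angle stays within a factor $2$ of this value on an interval $[\rho_2,(1+c'(\eta))\rho_2]$. Integrating over this interval proves the second bound. ∎

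### 4.3 Proof of Theorem 1

The first assertion was proved above. Lemma 9 gives **2 ⇒ 3**.

**3 ⇒ 2.** For fixed $\delta$, we have $R(\kappa/\delta)=o(\ell(\kappa/\delta))=o(\ell(\kappa))$. By Lemma 8(c), $\limsup\Lambda(\kappa/2)/\Lambda(\kappa)\le\gamma(\delta)^2$. Let $\delta\to0$.

**2 and 3 ⇒ 4.** The region $\rho<R(\kappa/\delta)$ contributes $o(\ell^2)$ to each of $m_2$, $m_3$ and $\|\kappa\beta_\kappa\|^2$. Outside it, use (11) and Lemma 8(b), and then let $\delta\to0$. This yields
$$m_2(\kappa)\sim\kappa^2\Lambda(\kappa),\qquad m_3(\kappa)=o(\kappa^2\Lambda(\kappa)).$$
By slow variation and monotonicity, $X_{\varepsilon,\Lambda(\varepsilon)}(w)/\Lambda(\varepsilon)\to0$ locally uniformly in $w\in(0,\infty)$.

For small $\kappa$ we have $\Lambda(\kappa/2)\le2^{1/4}\Lambda(\kappa)$. So for small $\varepsilon$ and all $w$,
$$\Lambda(4\varepsilon/w^2)\le C(1+w)^{1/2}\Lambda(\varepsilon).$$
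With (13), this gives $X_{\varepsilon,\Lambda(\varepsilon)}/\Lambda(\varepsilon)\le C(1+w)^{-1/2}$. Splitting the integral into small, intermediate and large $w$ shows that
$$\mathcal E(\varepsilon,\Lambda(\varepsilon))=o(\Lambda(\varepsilon)).\tag{14}$$
Now apply (5).

The implication **4 ⇒ 1** is trivial. Since $\mathcal K\ne0$, condition 4 also determines $d_\varepsilon$ asymptotically.

**1 ⇒ 3.** By (13) and Lemma 6, there is $q$ such that
$$M_*|\mathcal A_\varepsilon H|\le CN\ell(\varepsilon)^2(w^{-2}+w^q).$$
Choosing one $\psi$ and one $v$ with $\mathcal K\psi(v)\ne0$, we get $d_\varepsilon\le C\ell(\varepsilon)^2$ for small $\varepsilon$.

Now use $\psi_{n,4}\in C_c^\infty$. By (8) and (9), $|\mathcal K\psi_{n,4}(v_n)|\le Ce^{-n^2/16}$. Hence, for $\varepsilon$ below some $\varepsilon_n$,
$$\int_{\Omega_n^c}M_*\,m_4(\kappa)\,dv_*\le\mathcal L_\varepsilon\psi_{n,4}(v_n)+Ce^{-n^2/16}\ell(\varepsilon)^2\le C'e^{-n^2/16}\ell(\varepsilon)^2.$$
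The constants do not depend on $n$. For $\kappa\in[\varepsilon/n^2,16\varepsilon/n^2]$ we have $\ell(\varepsilon)\le n^2\ell(\kappa)$. So some $\kappa$ in this interval satisfies
$$m_4(\kappa)\le Cn^4e^{-n^2/16}\ell(\kappa)^2.$$
Given $\eta$, fix $n$ so large that $Cn^4e^{-n^2/16}<c(\eta)$. Lemma 9 then gives, for every $\varepsilon<\varepsilon_n$,
$$R(\varepsilon/n^2)\le R(\kappa)<\eta\ell(\kappa)\le16\eta\,\ell(\varepsilon/n^2).$$
Since $\eta$ is arbitrary, $R=o(\ell)$. ∎

**Proof of Corollary 2.** Part (a) follows from Theorem 1, because a function with a finite positive limit is slowly varying.

For (b), note that $I(h)=\int_0^hr_u^2u\,du$. Lemma 8(a) gives $I(1/\kappa)\le4I(1/(2\kappa))\le192\Lambda(\kappa)$, so condition 3 holds.

For (c), use $G_\kappa\le G_0$. For $\kappa\le1$,
$$\Lambda(\kappa)\le\big\|\tfrac12T(F\mathbf 1_{r>R(\kappa)})\big\|^2\le C\int_{R(\kappa)}^\infty F^2r\,dr\le C(1+I(1/\kappa))\le C'I(1/\kappa).\qquad∎$$

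## 5. Rates

Let $\phi$ be in (P$_s$). Since (P$_0$) is contained in (P$_{1/2}$), we may assume $s>0$. Put $Z(\delta)=\int_\delta^\infty J^3\rho\,d\rho$.

**Lemma 10.** We have $|\beta|\le CJ$. There is $c_0>0$ such that, whenever $\kappa J(\delta)\le c_0$,
$$|\theta_\kappa|\le C\kappa J\ \text{ on }[\delta,\infty),\qquad \int_\delta^\infty|\sin\theta_\kappa-\kappa\beta|\,J\rho\,d\rho\le C\kappa^2Z(\delta).$$

*Proof.* The function $J$ is nonincreasing and $r^2J$ is nondecreasing. The second formula for $T$ therefore gives $TJ\le\pi J$ and
$$\int_\delta^\infty|Tu|\,J\rho\,d\rho\le\pi\int_\delta^\infty|u|\,Jt\,dt.\tag{15}$$
In particular $|\beta|\le CJ$.

If $c_0$ is small, $t(r)$ is increasing and bi-Lipschitz on $[\delta/2,\infty)$, and $|r(t)-t|\le C\kappa J(t)t$ for $t\ge\delta$. So (10) holds for $\rho\ge\delta$, with
$$p(t)=\frac{\kappa F}{2(1-\kappa\phi)+\kappa F}\Big|_{r=r(t)}=\frac\kappa2F(r(t))+O(\kappa^2J(t)^2).$$
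This gives the bound on $\theta_\kappa$.

For $u\ge\delta$, Fubini's theorem gives
$$\int_u^{2u}|F(r(t))-F(t)|\,dt\le C\kappa J(u)\,u\operatorname{Var}_{[u/2,4u]}F\le C\kappa J(u)^2u.$$
Summing over $u=2^i\delta$ yields $\int_\delta^\infty|p-\frac\kappa2F|\,Jt\,dt\le C\kappa^2Z(\delta)$. Conclude with (15) and $|\sin\theta-\theta|\le\theta^2$. ∎

Under the same condition on $\delta$, it follows that
$$\int_\delta^\infty\big(|\sin^2\theta_\kappa-\kappa^2\beta^2|+|\sin\theta_\kappa|^3\big)\rho\,d\rho\le C\kappa^3Z(\delta).\tag{16}$$
Taking $\delta$ to be a large multiple of $\max(1,\kappa)$ in Lemma 10 also gives, for each $\kappa_0>0$,
$$m_3\le m_2\le C\kappa^2\qquad(\kappa\ge\kappa_0).\tag{17}$$

**Lemma 11.** For small $\kappa$, we have $m_3\le C\kappa^2\tau_s(\kappa)$. If $s<1$, also $|m_2-c_\Phi\kappa^2|\le C\kappa^2\tau_s(\kappa)$. Under the hypothesis of the lower bound in Theorem 3, $m_3\ge c\kappa^2\tau_s(\kappa)$.

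*Proof.* Take $\delta=B\kappa^{1/s}$ with $B$ large and fixed. Then $\kappa J(\delta)\le B^{-s}$ and $\kappa Z(\delta)\asymp\tau_s(\kappa)$.

The region $\rho<\delta$ contributes $O(\kappa^{2/s})$ to $m_2$ and $m_3$. When $s<1$, the same holds for $\kappa^2\|\beta\|^2$. The upper bounds follow from (16) and Lemma 7.

For the lower bound, we have $\int_\delta^\infty|\beta|^3\rho\,d\rho\ge c_1Z(\delta)$ for small $\delta$. For $s<2/3$ this holds because $Z(0)<\infty$ and $\beta\not\equiv0$. For $s\ge2/3$ it holds because $\rho^s\beta(\rho)$ has a nonzero limit at $0$, by dominated convergence in $\beta=\frac12TF$.

On $[\delta,\infty)$,
$$\big||\sin\theta_\kappa|^3-|\kappa\beta|^3\big|\le CB^{-s}\kappa J\,|\sin\theta_\kappa-\kappa\beta|.$$
Lemma 10 gives $m_3\ge(c_1-CB^{-s})\kappa^3Z(\delta)$, with $C$ independent of $B$. Choose $B$ large. ∎

### Proof of Theorem 4

Let $\kappa$ be small and put $b=\kappa a/2$. Then $t^2=r^2(1-\kappa\phi_1)-2br$. Wherever this is positive, $r+|b|\le C(r-b)$, for either sign of $b$. There,
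$$\frac12\frac{d(t^2)}{dr}=(r-b)(1+O(\kappa)),\qquad t^2+b^2=(r-b)^2(1+O(\kappa)).$$
So $\{t^2>0\}$ is a half-line, on which $t$ increases from $0$ to $\infty$. Formula (10) holds for all $\rho$, with
$$p=\frac b{r-b}+O(\kappa)=\frac b{\sqrt{t^2+b^2}}+O(\kappa).$$
Applying $T$ gives a uniform comparison with the Rutherford angle:
$$\sup_{\rho>0}|\theta_\kappa-\theta^C|\le C\kappa,\qquad\theta^C(\rho)=2\arctan(b/\rho).$$

Take $\delta=\sqrt\kappa$. For any function $u$ with $|u'(\theta)|\le2|\sin\theta|$,
$$\int_0^\delta|u(\theta_\kappa)-u(\theta^C)|\,\rho\,d\rho\le C\int_0^\delta\kappa\Big(\frac\kappa\rho+\kappa\Big)\rho\,d\rho\le C\kappa^{5/2}.\tag{18}$$
Both (16) and $\int_\delta^\infty|\sin\theta^C|^3\rho\,d\rho$ are also $O(\kappa^{5/2})$. Direct integration gives
$$\int_0^\delta\sin^2\theta^C\,\rho\,d\rho=a^2\kappa^2\Big(\log\frac\delta{|b|}-\frac12+O(\kappa)\Big).$$
Since $\beta=a/\rho+O(1)$, the limit defining $\lambda_\phi$ exists and is attained with error $O(\delta)$. Adding the regions $\rho<\delta$ and $\rho>\delta$, we obtain
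$$m_2(\kappa)=a^2\kappa^2\big(\log(4/\kappa)+\lambda_\phi+O(\sqrt\kappa)\big).\tag{19}$$
Similarly, (3), (18) and the bounds on $\rho>\delta$ give
$$M_*\Big|\int_0^\infty(E_{\theta_\kappa}-E_{\theta^C})\Psi(\omega)\,\rho\,d\rho\Big|\le CNw^3\kappa^{5/2}.\tag{20}$$
By (17) and $\int|\sin\theta^C|^3\rho\,d\rho=C\kappa^2$, both (19) and (20) hold for all $\kappa>0$.

Insert them into (2). Use $\log(4/\kappa)=|\log\varepsilon|+2\log w$, and substitute $\rho=|b|\cot(\theta/2)$ in the Rutherford integral. The main terms are those of the theorem. The error is at most
$$C\int N\sqrt\kappa\,(1+w^{-1})\,dv_*\le C\sqrt\varepsilon\,\|\psi\|_{C_b^3}.$$

For $\phi=\pm e^{-r}/r$ we have $\beta=\pm K_1$, where $K_j$ are the modified Bessel functions. Then
$$\int_\delta^\infty K_1^2\rho\,d\rho=\frac{\delta^2}2(K_0K_2-K_1^2)(\delta)=\log\frac2\delta-\gamma_E-\frac12+o(1).$$
Hence $\lambda_\phi=-1-\gamma_E$. ∎

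### Proof of Theorem 3

Write $\tau=\tau_s(\varepsilon)$. On $(0,1]$, the function $\tau_s$ is nondecreasing and $\tau_s(\kappa)/\kappa$ is nonincreasing. So Lemma 11 and (17), together with (19) when $s=1$, give
$$X_{\varepsilon,c_\varepsilon}(w)\le C\tau(1+w^{-2}),\qquad\mathcal E(\varepsilon,c_\varepsilon)\le C\tau.\tag{21}$$
The upper bound follows from (5).

For the lower bound, let $d=\varepsilon^2\nu$ and $D=\|\varepsilon^{-2}\mathcal L_\varepsilon-\nu\mathcal K\|_{\rm op}$. Since $\mathcal K\ne0$, the upper bound implies $|\nu-c_\varepsilon|\le C(D+\tau)$.

Evaluate $(\varepsilon^{-2}\mathcal L_\varepsilon-\nu\mathcal K)\psi_{n,j}$ at $v_n$. By (4), (9) and (21), the contribution of $\Omega_n$ has modulus at most
$$Ce^{-n^2/16}(\tau+|\nu-c_\varepsilon|).$$
On the complement, use (8) and let $j\downarrow3$. There Lemma 11 gives $\varepsilon^{-2}m_3(\kappa)\ge cn^{-6}\tau$. Therefore
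$$Cn^4D\ge cn^{-6}\tau-Ce^{-n^2/16}(D+\tau).$$
Fixing $n$ large yields $D\ge c'\tau$. Finally, since $\tau\le Cc_\varepsilon$,
$$\|d^{-1}\mathcal L_\varepsilon-\mathcal K\|_{\rm op}=\frac D\nu\ge\frac D{c_\varepsilon+C(D+\tau)}\ge\frac{c''\tau}{c_\varepsilon}.\qquad∎$$

## 6. Proof of Theorem 5

In the first case put $\eta_\varepsilon=\mathcal E(\varepsilon,\Lambda(\varepsilon))/\Lambda(\varepsilon)$. The estimate for $Q_\varepsilon$ follows from (6), together with (14) or (21).

For $\psi\in\mathcal D$ and $H=(MM_*)^{1/2}(\psi+\psi_*)$, symmetry gives
$$\langle\mathcal L_\varepsilon\psi,\psi\rangle_{L^2_M}=\frac12\int H\,\mathcal A_\varepsilon H\,dx\,dv\,dv_*\le0,$$
because $S_\theta$ is a contraction of $L^2(S^2)$. The same holds for $\mathcal K$, since $\Delta_{S^2}\le0$. Transport is skew-symmetric, so both operators are dissipative.

We use the main theorem of Strain and Guo [SG] in the following form. (The rescaling $(t,x)\mapsto2\pi(t,x)$ gives their normalization.)

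> Let $\psi^\circ\in C_c^\infty$ be orthogonal in $L^2_M$ to $1,v,|v|^2$. For small $\delta>0$, the Landau–Coulomb equation with datum $M(1+\delta\psi^\circ)$ has a global solution $M+\delta M^{1/2}f^\delta$. There are $C,c,b>0$, independent of $\delta$ and $t$, such that for all $(x,v)$-derivatives of order $|\alpha|\le8$,
> $$\|e^{c|v|}\partial^\alpha f^\delta(t)\|_{L^2}\le C,\qquad\|\langle v\rangle^{-8}\partial^\alpha f^\delta(t)\|_{L^2}\le Ce^{-ct^b}.$$

By the Cauchy–Schwarz inequality, $\|\langle v\rangle^mf^\delta(t)\|_{H^8}\le C_me^{-ct^b/2}$ for every $m$. The quadratic term in the equation for $f^\delta$ is therefore locally $O(\delta)$. So a weak limit $M^{1/2}\psi$ as $\delta\to0$ satisfies the same bounds, and $\psi$ solves the linearized Landau equation with datum $\psi^\circ$.

Thus $\psi(t)\in\mathcal D$. The equation and interpolation show that $\psi$ is $C^1$ in time with values in $L^2_M$. Sobolev embedding gives
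$$\sup_x\|M^{1/2}\psi(t,x,\cdot)\|_*\le Ce^{-ct^b/2}.$$

Differentiating $U(t-u)\psi(u)$ in $u$ shows that $\psi(t)=U(t)\psi^\circ$. Differentiating $U_\varepsilon(t-u)\psi(u)$ and using (7), we get
$$\sup_{t\ge0}\|U_\varepsilon(t)\psi^\circ-\psi(t)\|_{L^2_M}\le\int_0^\infty\|(d_\varepsilon^{-1}\mathcal L_\varepsilon-\mathcal K)\psi(u)\|_{L^2_M}\,du\le C\eta_\varepsilon.$$

Both semigroups fix $1,v,|v|^2$. The data just treated are dense in the orthogonal complement of these functions. Since both semigroups are contractions, uniform-in-time convergence extends to every $\psi^\circ\in L^2_M$. ∎
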